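# On the exact excess risk of Mallows model averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mallows model averaging (MMA) is usually justified by asymptotic optimality (AOP), meaning that its risk is asymptotically that of the best convex combination of the candidates. For nested candidates, Peng, Li and Yang [arXiv:2309.13239] proved a risk bound that gives sufficient conditions for AOP. We replace that bound by a two-sided expansion. Measure risks in units of $\sigma^2/n$, and let $r$ be the optimal averaging risk. For i.i.d. errors with a finite fourth moment, the excess risk of MMA equals a quantity $H$ that does not depend on the regression function, up to $O(r^{1/3})$ and a term for variance estimation. With all $p$ nested models and Gaussian errors, $H=\log p+O(1)$. The expansion yields a necessary and sufficient condition for AOP. A screening step removes $H$, so that AOP holds whenever $r\to\infty$ and the variance is adequately estimated. A minimax lower bound shows that no estimator can improve the order $r^{1/3}$.

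## 1 Introduction

When several regression models are plausible, one may select one of them or average them. For nested least squares estimators, the best average can improve on the best single model by a constant factor in risk (Peng and Yang, 2022). This gain is useful only if the weights can be learned at a smaller cost.

Hansen (2007) proposed to learn them by minimizing a Mallows criterion, and proved AOP over a discrete weight set. Wan, Zhang and Zou (2010) and Zhang (2021) allowed continuous weights but limited the candidate set. Peng, Li and Yang (2023), hereafter PLY, showed that both kinds of restriction can exclude the optimal average. They then proved that MMA over all nested models is AOP when the optimal risk is not too small. Peng (2025, 2026) has since weakened the error assumptions and found the worst-case rates for general candidates.

These results leave the nested problem unsettled. Their conditions for AOP are only sufficient, and it is unclear whether their logarithmic terms reflect a real cost. PLY also asked whether a single averaging method can be AOP over the whole parameter region.

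This paper makes three contributions.

1. We determine the excess risk of MMA from both sides, for every design, nested candidate set and regression function. This characterizes when AOP holds.
2. We answer the question of PLY by running MMA on a screened candidate set.
3. We show that the screened estimator has the minimax order of excess risk, and that ordinary MMA pays an additional $\log p$.

Section 2 sets up the problem, and Section 3 reviews the known bounds. Section 4 contains the expansion and the screened estimator. Section 5 gives the lower bound, and Section 6 concludes. The proofs and a discussion of other related work are in the Appendix.

## 2 Problem setup

### 2.1 Setup and notation

We observe $y=f+\epsilon$, where $f\in\mathbb R^n$ is arbitrary. Let $X$ be a fixed $n\times p$ matrix of full column rank, and let $P_k$ project onto its first $k$ columns, with $P_0=0$.

**Assumption 1.** The errors $\epsilon_i$ are i.i.d. with mean zero, variance $\sigma^2>0$ and $\mu_4=\mathbb E\epsilon_1^4/\sigma^4<\infty$.

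We identify a nested candidate set with its model sizes, $\mathcal M=\{k_1<\dots<k_M\}\subseteq\{1,\dots,p\}$, and write $K=k_M$. The set of all nested models is $\mathcal M_A=\{1,\dots,p\}$. For $w$ in the unit simplex, put
$$\hat f_w=\sum_{m=1}^M w_mP_{k_m}y,\qquad L_n(w)=\frac1n\|\hat f_w-f\|^2,\qquad R_n(w)=\mathbb EL_n(w),\qquad R_n^*=\min_wR_n(w).$$
The MMA weight vector $\hat w$ minimizes
$$\|y-\hat f_w\|^2+2\hat\sigma^2\sum_{m=1}^Mw_mk_m, \tag{2.1}$$
where $\hat\sigma^2\ge0$ may be any function of the data.

Unless stated otherwise, $C$ denotes a constant that depends only on $\mu_4$. In asymptotic statements the law of $\epsilon_1/\sigma$ is fixed, and everything else may vary with $n$.

### 2.2 Definitions of optimality

For data-dependent weights $\tilde w$, let $Q_n(\tilde w)$ stand for either $\mathbb EL_n(\tilde w)$ or $\mathbb ER_n(\tilde w)$, as in PLY. Define
$$r=\frac{nR_n^*}{\sigma^2},\qquad \mathcal E(\tilde w)=\frac{n\{Q_n(\tilde w)-R_n^*\}}{\sigma^2},\qquad \Delta=K\,\mathbb E\Big(\frac{\hat\sigma^2}{\sigma^2}-1\Big)^2 .$$
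Note that $r\ge k_1\ge1$.

**Definition 1.** The weights $\tilde w$ are AOP if $Q_n(\tilde w)\le\{1+o(1)\}R_n^*$. When $\mathcal M=\mathcal M_A$, this is called the full AOP.

We address three questions.

- **Q1.** How large is $\mathcal E(\hat w)$, and exactly when is MMA AOP?
- **Q2.** Is some averaging method fully AOP whenever $r\to\infty$?
- **Q3.** What is the smallest excess risk that any estimator can guarantee?

### 2.3 Reparameterization of the regression model

Choose an orthonormal basis $\phi_1,\dots,\phi_n$ with $P_k=\sum_{l\le k}\phi_l\phi_l^\top$ for $k\le p$. Put
$$u_l=\phi_l^\top f/\sigma,\qquad z_l=\phi_l^\top\epsilon/\sigma,\qquad x_l=u_l+z_l .$$
The transformed coefficients of PLY are $\theta_l=\sigma u_l/\sqrt n$. The $z_l$ are uncorrelated but need not be independent. In terms of the cumulative weights $\gamma_l=\sum_{m:k_m\ge l}w_m$,
$$\mathsf L(\gamma):=\frac{nL_n(w)}{\sigma^2}=\sum_l(\gamma_lx_l-u_l)^2,\qquad \mathsf R(\gamma):=\frac{nR_n(w)}{\sigma^2}=\sum_l\{(1-\gamma_l)^2u_l^2+\gamma_l^2\}.$$
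We write $\gamma^*$ for the minimizer of $\mathsf R$.

## 3 Revisiting the existing risk bounds

For sub-Gaussian errors and bounded $\|f\|^2/n$, Theorem 1 of PLY reads
$$\mathcal E(\hat w)\lesssim\psi+\sqrt{\psi r}+\Delta+\sqrt{\Delta r}, \tag{3.1}$$
where
$$\psi\ge\Big\{M\wedge\Big(1+\sum_{m<M}\frac{k_{m+1}-k_m}{4k_m}\Big)\Big\}(1+\log M)^2 .$$
The quantity $\psi$ also contains a term that depends on $f$. For $\mathcal M_A$ it is at least of order $(\log p)^3$, and it is polynomial in $p$ when the coefficients decay exponentially.

Peng (2023) obtained polylogarithmic remainders for a Stein-type rule with Gaussian errors and known variance. Peng (2025) showed that the all-nested oracle risk remains attainable under a fourth moment condition, and bounded the risk of MMA for general projections by $\{1+o(1)\}R_n^*+O(M^2/n)$.

The sharpest general result we know is that of Peng (2026), which improves on Bellec (2018). For affine candidates, sub-Gaussian errors and known variance, it gives $\mathcal E(\hat w)\lesssim M$. For $M>\sqrt n$ and bounded signals it gives the order $\{n\log(1+M/\sqrt n)\}^{1/2}$. These rates are optimal for the least favorable candidates. We shall see that nested candidates allow much faster ones.

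## 4 Nested candidate models

### 4.1 A two-sided risk bound

Let $V(k)=\|P_k\epsilon\|^2/\sigma^2-k$, and define
$$H=2\int_0^1\mathbb E\max_{k\in\mathcal M\cup\{0\}}\{V(k)-\lambda k\}\,d\lambda .$$
This quantity does not involve $f$. Its size is governed by the number of dyadic ranges that contain a candidate,
$$\Lambda=\#\{j\ge0:\mathcal M\cap[2^j,2^{j+1})\ne\emptyset\}\le M\wedge(1+\log_2K).$$

**Theorem 1.** *Under Assumption 1, for every $n$, $X$, $\mathcal M$, $f$ and $\hat\sigma^2$,*
$$|\mathcal E(\hat w)-H|\le C\{(M\wedge r^{1/3})+\Delta\}. \tag{4.1}$$

**Proposition 1.** *Suppose Assumption 1 holds.*

1. *$0\le H\le C\Lambda$.*
2. *If $\mu_4>1$, then $H\ge c\Lambda-c'$, where $c,c'>0$ depend only on the law of $\epsilon_1/\sigma$.*
3. *For Gaussian errors and $\mathcal M=\mathcal M_A$, $|H-\log p|\le C$.*

The condition $\mu_4>1$ excludes only errors equal to $\pm\sigma$.

Since $\Lambda\le2+\log_2(K/k_1)$ and $\Lambda\le M$, we have $\Lambda\lesssim\psi/(1+\log M)^2$. Thus the upper half of (4.1) improves (3.1) in every case. It replaces $\psi$ by $\Lambda$ and $\sqrt{\psi r}$ by $r^{1/3}$, and it removes $\sqrt{\Delta r}$. It needs neither sub-Gaussian tails nor a bound on $f$. For Gaussian errors and all nested models,
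$$\frac{n}{\sigma^2}Q_n(\hat w)=r+\log p+O(r^{1/3}+\Delta). \tag{4.2}$$

**Remark 1.** No lower moment suffices. Take $X=I_n$, $f=0$, $\mathcal M=\mathcal M_A$ and $\hat\sigma=\sigma=1$, so that $r=1$. By (A.2) below, $\epsilon_j^2>2j$ forces $\hat\gamma_j\ge1/2$. Hence $n\mathbb EL_n(\hat w)\ge\frac14\sum_{j\le p}\mathbb E\epsilon_1^21(\epsilon_1^2>2j)$. If $\mathbb P(|\epsilon_1|>v)\asymp v^{-\nu}$ with $2<\nu<4$, this is of order $p^{2-\nu/2}$.

### 4.2 Estimation of $\sigma^2$

The usual residual estimator is adequate, even when $p=n$.

**Proposition 2.** *Suppose Assumption 1 holds. Let $m=p\wedge\lfloor n/2\rfloor$ and $\hat\sigma^2=\|y-P_my\|^2/(n-m)$. If $r\le n/8$, then $\Delta\le C(1+r^2/n)$.*

For this estimator, $\Delta=o(r)$ whenever $r\to\infty$ and $r/n\to0$. Moreover, $\Delta\lesssim r^{1/3}$ when $r\lesssim n^{3/5}$.

### 4.3 A necessary and sufficient condition for AOP

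Dividing (4.1) by $r$ and applying Proposition 1 answers Q1.

**Theorem 2.** *Suppose Assumption 1 holds, $r\to\infty$ and $\Delta=o(r)$. Then*
$$\frac{Q_n(\hat w)}{R_n^*}=1+\frac Hr+o(1),$$
*so MMA is AOP if and only if $H=o(r)$. When $\mu_4>1$, this is equivalent to $\Lambda=o(r)$. In that case MMA over $\mathcal M_A$ is fully AOP if and only if $\log p=o(r)$.*

In the next two examples, $p=n$, $\sigma$ is fixed, $\mathcal M=\mathcal M_A$, and the variance is known or estimated as in Proposition 2. Since the coefficients decrease, $r=1+\sum_{j\ge2}u_j^2/(1+u_j^2)$.

**Example 1 (Polynomially decaying coefficients).** Let $\theta_j=j^{-\alpha_1}$ with $\alpha_1>1/2$. Then $r\asymp n^{1/(2\alpha_1)}$, and MMA is fully AOP. With known variance its relative excess risk is $O(r^{-2/3})$, whereas (3.1) gives $O\{r^{-1/2}(\log n)^{3/2}\}$.

**Example 2 (Exponentially decaying coefficients).** Let $\theta_j=\exp(-j^{\alpha_2})$ and $m_n=(\frac12\log n)^{1/\alpha_2}$. For any $\delta>0$, the terms of $r$ with $j\le(1-\delta)m_n$ tend to one uniformly, and those with $j\ge(1+\delta)m_n$ sum to $o(1)$. So $r\sim m_n$. If $\mu_4>1$, MMA is fully AOP exactly when $\alpha_2<1$. For Gaussian errors, (4.2) gives
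$$\frac{Q_n(\hat w)}{R_n^*}\longrightarrow\begin{cases}1,&\alpha_2<1,\\ 3,&\alpha_2=1,\\ \infty,&\alpha_2>1.\end{cases}$$

We also obtain a sufficient condition for AOP in terms of loss, the notion used by Hansen (2007).

**Corollary 1.** *Under Assumption 1, if $\Lambda+\Delta+\log(2+\|f\|/\sigma)=o(r)$, then $L_n(\hat w)/\min_wL_n(w)\to1$ in probability.*

### 4.4 Construction of candidate model set

The term $H$ arises because MMA gives small positive weights to large models that fit only noise. Each dyadic range of sizes contributes about a constant. We therefore discard large models unless the data support them. Let $\hat K$ be the smallest minimizer over $k\in\mathcal M$ of
$$\|y-P_ky\|^2+\hat\sigma^2(k+k^{3/5}). \tag{4.3}$$
Let $\hat w_{\rm S}$ minimize (2.1) subject to $w_m=0$ whenever $k_m>\hat K$. Both steps use the same data. For large $k$, the penalty in (4.3) is about half that of $C_p$, so the screen keeps weak signals that model selection would drop.

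**Theorem 3.** *Suppose Assumption 1 holds and $\mathbb E\epsilon_1^4\log(1+|\epsilon_1|)<\infty$. Then, for every $n$, $X$, $\mathcal M$, $f$ and $\hat\sigma^2$,*
$$\mathcal E(\hat w_{\rm S})\le C'(r^{1/3}+\Delta),$$
*where $C'$ depends only on the law of $\epsilon_1/\sigma$. In particular, with $\mathcal M=\mathcal M_A$, the screened estimator is fully AOP whenever $r\to\infty$ and $\Delta=o(r)$.*

This answers Q2. With the variance estimator of Proposition 2, it suffices that $r\to\infty$ and $r/n\to0$. The table lists the ranges on which the full AOP is established in the two examples.

| Method | Result | $\alpha_1$ | $\alpha_2$ |
|---|---|---|---|
| MMA over $\mathcal M_A$ | PLY | $(1/2,\infty)$ | none |
| Grouped models, or a growing window around a selected model | PLY | $(1/2,\infty)$ | $(0,1/2)$ |
| Discrete weights, or a bounded window | PLY | none | $(0,\infty)$ |
| MMA over $\mathcal M_A$ | Theorem 2 | $(1/2,\infty)$ | exactly $(0,1)$ if $\mu_4>1$ |
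| Screened MMA | Theorem 3 | $(1/2,\infty)$ | $(0,\infty)$ |

## 5 Minimax optimality

In this section the errors are Gaussian, $\sigma^2$ is known, and $Q_n=\mathbb EL_n$.

**Theorem 4.** *Let $q\ge3$ be an integer, and suppose $\mathcal M\supseteq\{1,q^2,2q^2,\dots,q^3\}$. For an absolute constant $c>0$,*
$$\inf_{\hat f}\ \sup_{f:\,r\le q^3}\big\{\sigma^{-2}\mathbb E\|\hat f-f\|^2-r\big\}\ge cq-1,$$
*where the infimum is over all estimators.*

Taking $\mathcal M=\{1,q^2,\dots,q^3\}$ gives $M=q+1$ and $H\lesssim\log q$. Hence the order $M\wedge r^{1/3}$ in Theorem 1 cannot be reduced.

Now take $\mathcal M=\mathcal M_A$, and let $\bar r\le p$ exceed a sufficiently large constant. On the class $\{f:r\le\bar r\}$, Theorems 1, 3 and 4 answer Q3:

- The minimax excess risk is of order $\bar r^{1/3}$, and screened MMA attains this order without knowing $\bar r$.
- The maximal excess risk of MMA is of order $\bar r^{1/3}+\log p$. The second term is already incurred at $f=0$.

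In particular, no estimator is uniformly AOP on this class when $\bar r$ stays fixed. So the condition $r\to\infty$ in Theorem 3 cannot be dropped.

## 6 Conclusion

For nested models, the cost of learning the MMA weights has two parts. One does not depend on the signal, decides whether AOP holds, and can be removed by screening. The other is at most of order $r^{1/3}$, and no estimator avoids it in the worst case.

Our arguments use both nesting and identically distributed errors, and we make no claim outside that setting. Theorem 3 needs a logarithmic factor beyond the fourth moment, and the condition in Corollary 1 is only shown to be sufficient.

# Appendix

## A Preliminaries

### A.1 Averaging as a mixture of selection rules

Put $\rho=\hat\sigma^2/\sigma^2$. The coordinates $l>K$ add the same constant to $\mathsf L$, $\mathsf R$ and $r$, and they affect the weights only through $\rho$. In Sections A and B.1–B.4 we treat $\rho$ as an arbitrary nonnegative random variable and discard those coordinates. This can only decrease $r$, and it leaves $r\ge1$.

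For $0\le k\le K$, define
$$S(k)=\sum_{l>k}u_l^2,\qquad B(k)=\sum_{l>k}u_lz_l,\qquad \hat S(k)=\sum_{l>k}x_l^2,$$
$$T(k)=k-S(k),\qquad F(k)=V(k)-S(k)-2B(k).$$
Then $\hat S(k)=\|z\|^2-k-F(k)$. For $s\in[0,1]$ we always write $t=1-s$, and we set
$$g_s(k)=sS(k)+tk=k-sT(k),\qquad \ell_s(k)=tV(k)+(2s-1)B(k).$$

A *path* is a nondecreasing map $k(\cdot):(0,1)\to\mathcal M$. Taking $w_m$ to be the length of $\{s:k(s)=k_m\}$ identifies paths, up to null sets, with weight vectors. The set $\{s:k(s)\ge l\}$ is then the interval from $1-\gamma_l$ to $1$. We also have $\mathsf L-\mathsf R=\sum_l\{\gamma_l^2(z_l^2-1)-2\gamma_l(1-\gamma_l)u_lz_l\}$. Integrating coordinate by coordinate gives
$$\mathsf R=2\int_0^1g_s(k(s))\,ds,\qquad \mathsf L=\mathsf R+2\int_0^1\ell_s(k(s))\,ds. \tag{A.1}$$
Likewise, up to an additive constant, (2.1) divided by $\sigma^2$ equals
$$\sum_l(1-\gamma_l)^2x_l^2+2\rho\sum_l\gamma_l=2\int_0^1\{s\hat S(k(s))+\rho k(s)\}\,ds. \tag{A.2}$$

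Let $\hat k(s)$ minimize $s\hat S(k)+k$ over $\mathcal M$, and let $k^*(s)$ minimize $g_s(k)$. Each objective is a line in $s$ with intercept $k$. So these minimizers are unique outside a finite set of $s>0$, and they are nondecreasing. Hence $k^*$ is the oracle path, and $\hat k(s/\rho)$ is the MMA path when $\rho>0$. Note that $\hat k(s)$ also minimizes
$$\hat g_s(k)=g_s(k)+s\{2B(k)-V(k)\}.$$

The function $g(s)=\min_{k\in\mathcal M}g_s(k)$ is concave and nonnegative on $[0,1]$, with integral $r/2$. Therefore
$$0\le g(s)\le r,\qquad S(k^*(s))\le r/s,\qquad k^*(s)\le r/t. \tag{A.3}$$
Put
$$D_s(k)=g_s(k)-g(s),\qquad N_s(k)=|V(k)-V(k^*(s))|+|B(k)-B(k^*(s))|.$$
Let $\iota=1$ if $Q_n=\mathbb EL_n$, and $\iota=0$ otherwise. Since $\mathbb E\ell_s(k^*(s))=0$, every random path satisfies
$$\mathcal E=2\int_0^1\mathbb E\{D_s(k(s))+\iota\ell_s(k(s))\}\,ds,\qquad |\mathbb E\ell_s(k(s))|\le\mathbb EN_s(k(s)). \tag{A.4}$$

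Throughout, $t_0$ is the integer power of two in $(r^{-2/3}/4,\ r^{-2/3}/2]$. We treat the levels $s\le1-t_0$ and $s>1-t_0$ separately.

### A.2 Maximal inequalities

We use two classical results.

- **Móricz (1976).** Suppose $c_l\ge0$ and $\mathbb E(\sum_{j<l\le k}\zeta_l)^4\le(\sum_{j<l\le k}c_l)^2$ for all $j<k$. Then $\mathbb E\max_k(\sum_{l\le k}\zeta_l)^4$ is at most an absolute constant times $(\sum_lc_l)^2$.
- **Kingman (1962).** If the $\zeta_i$ are i.i.d. and centered, then $\mathbb E\sup_{j\ge0}\sum_{i\le j}(\zeta_i-h)\le\operatorname{Var}(\zeta_1)/(2h)$ for $h>0$.

Write $\xi_i=\epsilon_i/\sigma$ and $\eta_i=\xi_i^2-1$.

**Lemma 1.** *Fix $0\le a\le K$. Let $(Y(k),d(k))$ be either $(V(k)-V(a),|k-a|)$ or $(B(k)-B(a),|S(k)-S(a)|)$. For $v\ge0$ and $h>0$,*
$$\mathbb E\max_{d(k)\le v}Y(k)^2\le Cv,\qquad \mathbb E\max_{0\le k\le K}\{|Y(k)|-hd(k)\}\le C/h. \tag{A.5}$$
*Moreover, for any event $E$ and any $b\ge1$,*
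$$\mathbb E\Big[1_E\max_{k\le v}V(k)^2\Big]\le Cv\big\{b^2\,\mathbb P(E)^{1/2}+\mathbb E\eta_1^21(|\eta_1|>b)\big\}. \tag{A.6}$$

*Proof.* It suffices to treat $k\ge a$, since the other side follows by reversing the order of the basis vectors. Write $V(k)-V(a)=V_{\rm d}(k)+V_{\rm o}(k)$, where
$$V_{\rm d}(k)=\sum_i\eta_ic_i(k),\qquad c_i(k)=(P_k-P_a)_{ii},\qquad V_{\rm o}(k)=\sum_{i\ne i'}(P_k-P_a)_{ii'}\xi_i\xi_{i'}.$$

By the inequalities of Burkholder and Minkowski, martingale differences satisfy $\|\sum_i\zeta_i\|_4^2\le C\sum_i\|\zeta_i\|_4^2$. Applying this once to $B$ and twice to $V_{\rm o}$ gives
$$\mathbb E\{B(k)-B(j)\}^4\le C\{S(k)-S(j)\}^2,\qquad \mathbb E\{V_{\rm o}(k)-V_{\rm o}(j)\}^4\le C\|P_k-P_j\|_{\rm F}^4=C(k-j)^2 .$$
By Móricz's inequality, both $Y=B-B(a)$ and $Y=V_{\rm o}$ satisfy $\mathbb E\max_{d(k)\le v}Y(k)^4\le Cv^2$. Split the indices into the ranges $d\le h^{-2}$ and $2^jh^{-2}<d\le2^{j+1}h^{-2}$. Using $(y-c)_+\le y^4/c^3$, we get
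$$\mathbb E\max_k\{|Y(k)|-hd(k)\}\le\frac Ch+C\sum_{j\ge0}\frac{4^jh^{-4}}{(2^j/h)^3}\le\frac Ch .$$

For the diagonal part, each $c_i(k)$ lies in $[0,1]$ and is nondecreasing in $k$. The deterministic sets $I_k(y)=\{i:c_i(k)>y\}$ therefore increase with $k$, and
$$V_{\rm d}(k)=\int_0^1\sum_{i\in I_k(y)}\eta_i\,dy,\qquad \int_0^1|I_k(y)|\,dy=k-a .$$
For fixed $y$, the inner sums are values of a single random walk. Applying Kingman's inequality under the integral, with both signs, gives
$$\mathbb E\max_k\{|V_{\rm d}(k)|-h(k-a)\}\le\operatorname{Var}(\eta_1)/h.$$
For $\nu\in\{2,4\}$, the inequalities of Minkowski, Doob and Jensen give
$$\Big\|\max_{k-a\le v}|V_{\rm d}(k)|\Big\|_\nu\le C\|\eta_1\|_\nu\sqrt v. \tag{A.7}$$
The case $\nu=2$ completes the proof of (A.5).

Inequality (A.7) holds for any i.i.d. centered variables in place of the $\eta_i$. Write $\eta_i=\eta_i'+\eta_i''$, where $\eta_i'$ is $\eta_i1(|\eta_i|\le b)$ minus its mean. Apply (A.7) with $\nu=4$ to the $\eta_i'$ and with $\nu=2$ to the $\eta_i''$. The Cauchy–Schwarz inequality, used for the $\eta'$ part and for $V_{\rm o}$, then yields (A.6). ∎

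Since $|T(k)-T(a)|=|k-a|+|S(k)-S(a)|$, Lemma 1 implies that for $\omega\ge0$ and $h>0$,
$$\mathbb E\max_k\big[N_s(k)-h\{|T(k)-T(k^*(s))|-\omega\}_+\big]\le C(\sqrt\omega+1/h). \tag{A.8}$$
To see this, use the first part of (A.5) where $|T(k)-T(k^*(s))|\le2\omega$, and the second part with $h/2$ elsewhere.

### A.3 Levels away from one

**Lemma 2.** *For a random path $k(\cdot)$, let $e(s)=\hat g_s(k(s))-\hat g_s(\hat k(s))$. Then*
$$\int_0^{1-t_0}\mathbb E\{D_s(k(s))+N_s(k(s))\}\,ds\le Cr^{1/3}+C\,\mathbb E\int_0^{1-t_0}\frac{e(s)}s\,ds .$$

*Proof.* From $\hat g_s(k(s))\le\hat g_s(k^*(s))+e(s)$ we obtain
$$D_s(k(s))\le2sN_s(k(s))+e(s). \tag{A.9}$$
So it suffices to bound the integral of $N_s$. By (A.9),
$$N_s(k(s))\le2\max_{k\in\mathcal M}\{N_s(k)-D_s(k)/(4s)\}+e(s)/(2s).$$

Let $\tau(s)=T(k^*(s))$. This function is nondecreasing, and $-r/s\le\tau(s)\le r/t$ by (A.3). Take $0<h<s\wedge t$. As $g_s=g_{s+h}+hT$, every $k\in\mathcal M$ satisfies
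$$D_s(k)\ge g_s(k)-g_s(k^*(s+h))\ge h\{T(k)-\tau(s+h)\}.$$
Similarly, $D_s(k)\ge h\{\tau(s-h)-T(k)\}$. With $\omega(s)=\tau(s+h)-\tau(s-h)$, these two bounds give
$$D_s(k)\ge h\{|T(k)-\tau(s)|-\omega(s)\}_+ . \tag{A.10}$$
Now (A.8) yields
$$\mathbb EN_s(k(s))\le C\{\sqrt{\omega(s)}+s/h\}+\mathbb Ee(s)/(2s).$$

Let $b\le1/4$ be a power of two, let $I$ be $(b,2b]$ or $[1-2b,1-b)$, and fix $h\le b/2$ on $I$. Then
$$\int_I\omega\le2h\{\tau(\sup I+h)-\tau(\inf I-h)\}\le6hr/b.$$
By the Cauchy–Schwarz inequality,
$$\int_I\sqrt\omega\le\sqrt{6hr}. \tag{A.11}$$

On $I=(b,2b]$, choose $h=b^{4/3}r^{-1/3}/2$. The integral of $\sqrt\omega+s/h$ is then at most $Cb^{2/3}r^{1/3}$.

On $I=[1-2b,1-b)$ with $b\ge t_0$, choose $h=b^{2/3}r^{-1/3}/4$. This is at most $b/2$ because $br\ge1/4$. The integral of $\sqrt\omega+1/h$ is then at most $C(br)^{1/3}$.

These intervals cover $(0,1-t_0)$, and both bounds sum over $b$ to $Cr^{1/3}$. ∎

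### A.4 Levels near one

For $s>1-t_0$, put $\lambda=t/s$ and write $k_\lambda$ for $k(s)$. Then $0<\lambda<\lambda_0:=t_0/(1-t_0)\le1$, and $\hat g_s(k)/s=\lambda k-F(k)$. Define
$$a=k^*(1/2),\qquad Z=\max_{0\le k\le K}\{4|B(k)|-S(k)\}\ge0,\qquad \Xi=r+Z+\max_{k\le a}|V(k)| .$$
By (A.3), $a+S(a)\le2r$. By Lemma 1, $\mathbb E\Xi\le Cr$. The definition of $Z$ gives
$$V-\tfrac32S-\tfrac12Z\le F\le V-\tfrac12S+\tfrac12Z,\qquad F(a)-4a\ge-C\Xi. \tag{A.12}$$

**Lemma 3.** *Suppose a random path satisfies $F(k_\lambda)-\lambda k_\lambda\ge F(a)-4a$ for $0<\lambda<\lambda_0$. Then*
$$\lambda k_\lambda\le2\{V(k_\lambda)-\lambda k_\lambda/2\}+C\Xi \tag{A.13}$$
*and*
$$\Big|\int_{1-t_0}^1\mathbb E\{D_s(k(s))+\iota\ell_s(k(s))\}\,ds-\mathbb E\int_0^{\lambda_0}\lambda k_\lambda\,d\lambda\Big|\le Cr^{1/3}.$$

*Proof.* Write $k=k_\lambda$. By (A.12), $\lambda k+S(k)/2\le V(k)+C\Xi$, which implies (A.13). It also gives $S(k)\le C\Xi$ when $k<a$, while $S(k)\le S(a)\le2r$ when $k\ge a$. In both cases $S(k)+|B(k)|\le C\Xi$.

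By (A.13) and (A.5), $\lambda\mathbb Ek\le C/\lambda+Cr$. Another use of (A.5) gives $\mathbb E|V(k)|\le C/\lambda+\lambda\mathbb Ek$. Hence
$$\lambda^2\,\mathbb Ek+\lambda\,\mathbb E|V(k)|\le Cr .$$
Together with $0\le g\le r$, these bounds show that $\mathbb E|D_s(k)+\iota\ell_s(k)-tk|\le Cr$.

Finally, $t\,|ds|=\lambda(1+\lambda)^{-3}d\lambda$ and $|\lambda(1+\lambda)^{-3}-\lambda|\le3\lambda^2$. The total error is at most $C\lambda_0r\le Cr^{1/3}$. ∎

### A.5 The effect of variance estimation

Let $J(\rho)=K$ for MMA. For screened MMA, let $J(\rho)=\hat K$, which minimizes $\hat S(k)+\rho(k+k^{3/5})$. Comparison with $k=K$ shows that $\hat S(J(\rho))\le2\rho K$ in both cases. Put $\bar\rho=(\rho\vee\frac12)\wedge2$.

**Lemma 4.** *Let $\gamma$ minimize (A.2) over the models of size at most $J(\rho)$. Let $\gamma'$ minimize (A.2), with $\rho$ replaced by $1$, over the models of size at most $J(\bar\rho)$. Then*
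$$\mathbb E|\mathsf L(\gamma)-\mathsf L(\gamma')|+\mathbb E|\mathsf R(\gamma)-\mathsf R(\gamma')|\le C(1+\Delta).$$

*Proof.* First suppose $\rho\notin[1/2,2]$. Comparing (A.2) with its value at the largest allowed model gives $\sum_l(1-\gamma_l)^2x_l^2\le C(1+\rho)K$, and likewise for $\gamma'$. Both $\mathsf L(\gamma)$ and $\mathsf R(\gamma)$ are at most $K+2\sum_l(1-\gamma_l)^2x_l^2+2\|z\|^2$. So all four quantities lie between $0$ and $C(1+\rho)K+2|V(K)|$. On this event $1+\rho\le6(\rho-1)^2$, and the event has probability at most $4\Delta/K$. Its contribution is therefore at most $C(\Delta+\sqrt\Delta)$.

Now suppose $\rho\in[1/2,2]$, and let $J=J(\rho)$. For $0<s\le2$, let $k(s)$ minimize $s\hat S(k)+k$ over the models of size at most $J$. The paths of $\gamma$ and $\gamma'$ are $k(s/\rho)$ and $k(s)$. If $|\Phi|\le Y$ on $(0,2]$ with $Y$ nonincreasing, then for $j\in\{0,1\}$ a change of variables gives
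$$\Big|\int_0^1s^j\{\Phi(s/\rho)-\Phi(s)\}\,ds\Big|=\Big|\rho^{j+1}\!\int_0^{1/\rho}\!s^j\Phi-\int_0^1s^j\Phi\Big|\le C|\rho-1|\int_0^2Y. \tag{A.14}$$

By (A.1), along any path,
$$\mathsf R=2\int_0^1\{\hat g_s+s(V-2B)\}\,ds,\qquad \mathsf L=2\int_0^1(\hat g_s+V-B)\,ds .$$
The optimality of $k(s)$ and of $k(s/\rho)$ yields
$$0\le\hat g_s(k(s/\rho))-\hat g_s(k(s))\le(\rho-1)\{k(s)-k(s/\rho)\}.$$
By (A.14) with $Y=K$, the integral of this difference is at most $CK(\rho-1)^2$.

It remains to bound the $V$ and $B$ terms. We have $\hat S(k(s))\le\hat S(J)+J/s\le9K/s$, so $S(k(s))^{1/2}\le3(K/s)^{1/2}+\|z\|$. There are two cases.

- If $\|z\|^2\le2K$, then $S(k(s))\le25K/s$.
- Otherwise $\|z\|^2\le2V(K)$, and $|B(k(s))|\le S(k(s))^{1/2}\|z\|\le8V(K)/\sqrt s$.

So both $|V(k(s))|$ and $|B(k(s))|$ are bounded by the nonincreasing function
$$Y(s)=8s^{-1/2}\max_k|V(k)|+\max\{|B(k)|:S(k)\le25K/s\}.$$
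Lemma 1 gives $\|Y(s)\|_2\le C(K/s)^{1/2}$, and hence $\|\int_0^2Y\|_2\le C\sqrt K$. By (A.14) and the Cauchy–Schwarz inequality, these terms contribute at most $C\sqrt\Delta$. ∎

## B Proofs of the results in Section 4

Write $A(\lambda)=\max_{k\in\mathcal M\cup\{0\}}\{V(k)-\lambda k\}$ and $W_j=\max_{k<2^{j+1}}|V(k)|$. Lemma 1 gives $\mathbb EA(\lambda)\le C/\lambda$ and $\mathbb EW_j^2\le C2^j$.

### B.1 Proof of Proposition 1

*Part 1.* Summing over the $\Lambda$ occupied dyadic ranges, $A(\lambda)\le\sum_j(W_j-\lambda2^j)_+$. Since $2\int_0^\infty(W_j-\lambda2^j)_+\,d\lambda=2^{-j}W_j^2$, we get $H\le C\Lambda$.

*Part 2.* With $v_0=(\mu_4-1)\wedge2>0$,
$$\mathbb EV(k)^2=(\mu_4-1)\sum_i(P_k)_{ii}^2+2\sum_{i\ne i'}(P_k)_{ii'}^2\ge v_0k .$$
Truncate at level $b$ as in Lemma 1. Write $V(k)=V'+V''$, where $V''=\sum_i\eta_i''(P_k)_{ii}$, and put $\delta^2=\mathbb E\eta_1^21(|\eta_1|>b)$. Then $\|V''\|_2\le\delta\sqrt k$ and $\mathbb EV'^4\le C(k^2+b^4k)$. For $k\ge b^4$ and $\delta<\sqrt{v_0}$, Hölder's inequality gives
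$$\mathbb E|V(k)|\ge\frac{\|V'\|_2^3}{\|V'\|_4^2}-\delta\sqrt k\ge\{C^{-1}(\sqrt{v_0}-\delta)^3-\delta\}\sqrt k .$$
Fix $b$ large. Since $V(k)$ is centered, there is $c_0\in(0,1]$ with $\mathbb EV(k)_+\ge c_0\sqrt k$ for all $k\ge b^4$.

Consider an occupied range with $2^j\ge b^4$, and a candidate $k$ in it. For
$$\tfrac{c_0}4\,2^{-(j+1)/2}<\lambda\le\tfrac{c_0}4\,2^{-j/2}$$
we have $\mathbb EA(\lambda)\ge c_0\sqrt k-\lambda k\ge c_02^{j/2}/2$. These intervals are disjoint, and each contributes a fixed positive amount to $H$.

*Part 3.* Here $V$ is a random walk with centered $\chi_1^2$ steps. A random walk $(U_k)$ with integrable steps satisfies $\mathbb E\max_{0\le k\le p}U_k=\sum_{k=1}^p\mathbb E(U_k)_+/k$ (Kac's identity; see Spitzer, 1956). Apply this to $V(k)-\lambda k$ and integrate over $\lambda$ to get
$$H=\sum_{k=1}^p\frac{\mathbb EV(k)_+^2-\mathbb E\{V(k)-k\}_+^2}{k^2}.$$
The second expectation is at most $\mathbb EV(k)^4/k^2\le C$. For $Y\sim\chi_k^2$, integration by parts and the Berry–Esseen theorem give
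$$\mathbb E(Y-k)_+^2=2\,\mathbb EY1(Y>k)=2\,\mathbb E(Y-k)_++2k\,\mathbb P(Y>k)=k+O(\sqrt k).$$
Thus $H=\sum_{k\le p}1/k+O(1)$. ∎

### B.2 Proof of Theorem 1

By Lemma 4 we may take $\rho=1$. The path is then $\hat k$, so $e=0$ in Lemma 2. Also, $\hat k_\lambda$ attains
$$G(\lambda)=\max_{k\in\mathcal M}\{F(k)-\lambda k\},$$
so Lemma 3 applies. Since $G'(\lambda)=-\hat k_\lambda$ almost everywhere, (A.4) and the two lemmas give
$$\mathcal E(\hat w)=2\,\mathbb E\int_0^{\lambda_0}\lambda\hat k_\lambda\,d\lambda+O(r^{1/3})=2\,\mathbb E\Big\{\int_0^{\lambda_0}G(\lambda)\,d\lambda-\lambda_0G(\lambda_0)\Big\}+O(r^{1/3}).$$

We claim that $|G-A|\le C\Xi$ on $[0,1]$. By (A.12), $G\le A+Z/2$. For the reverse bound, let $k'$ attain $A(\lambda)$.

- If $k'\ge a$, then $k'\in\mathcal M$ and $S(k')\le2r$, so $G\ge A-3r-Z/2$.
- If $k'<a$, then $A\le\Xi$ and $G\ge F(a)-a\ge-C\Xi$.

Replacing $G$ by $A$ therefore costs at most $C\lambda_0r\le Cr^{1/3}$. Moreover, $\lambda_0\mathbb EA(\lambda_0)\le C$ and $\int_{\lambda_0}^1\mathbb EA\le C\log(4r)$. This proves $|\mathcal E(\hat w)-H|\le Cr^{1/3}$.

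For the bound in terms of $M$, let $k_0=0$ and define
$$T_m=T(k_m)-T(k_{m-1}),\qquad \delta_m=|\hat\gamma_{k_m}-\gamma^*_{k_m}|,$$
$$U_m=|V(k_m)-V(k_{m-1})|+|B(k_m)-B(k_{m-1})|.$$
Lemma 1 gives $\mathbb EU_m^2\le CT_m$. The $m$-th block lies between $\hat k(s)$ and $k^*(s)$ for a set of levels of measure $\delta_m$. Since $\gamma^*$ minimizes the quadratic $\mathsf R$ over a convex set, (A.9) yields
$$\sum_mT_m\delta_m^2\le\mathsf R(\hat\gamma)-r\le4\int_0^1N_s(\hat k(s))\,ds\le4\sum_mU_m\delta_m .$$
By the Cauchy–Schwarz inequality, $\sum_mU_m\delta_m\le4\sum_mU_m^2/T_m$, whose mean is at most $CM$. So $|\mathcal E(\hat w)|\le CM$ by (A.4). Since $H\le CM$ as well, the proof is complete. ∎

### B.3 Proof of Theorem 3

By Lemma 4, we may assume that screening uses some $\rho\in[1/2,2]$ and that the weights use the true variance. Replacing $\rho$ by $\bar\rho$ does not increase $\Delta$. The path $k(s)$ now minimizes $\hat g_s$ over the models of size at most $\hat K$. Put $\delta=|\rho-1|$.

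*Levels away from one.* If $\hat k(s)\le\hat K$, then $e(s)=0$. Otherwise let $d=\hat k(s)-\hat K\in[1,K]$. The definition of $\hat K$ and the subadditivity of $k^{3/5}$ give
$$e(s)\le s\{\hat S(\hat K)-\hat S(\hat k(s))\}-d\le s\rho(d+d^{3/5})-d .$$
Thus $e(s)=0$ for $s\le1/4$, and in general
$$e(s)\le(2d^{3/5}-td/2)+(\delta-t/2)d\le Ct^{-3/2}+K(\delta-t/2)_+ .$$
It follows that $\int_0^{1-t_0}e(s)s^{-1}ds\le C(t_0^{-1/2}+K\delta^2)$. By Lemma 2, these levels contribute at most $C(r^{1/3}+\Delta)$.

*Levels near one.* Since $\hat K$ maximizes $F(k)-(\rho-1)k-\rho k^{3/5}$,
$$F(\hat K)-(\rho-1)\hat K-\rho\hat K^{3/5}\ge F(a)-(\rho-1)a-\rho a^{3/5}. \tag{B.1}$$
If $a\le\hat K$, then $F(k_\lambda)-\lambda k_\lambda\ge F(a)-a$. If $\hat K<a$, then (B.1) gives $F(\hat K)\ge F(a)-3a$, so $F(k_\lambda)-\lambda k_\lambda\ge F(\hat K)-a\ge F(a)-4a$. Hence Lemma 3 applies. Using (A.13), $k_\lambda\le\hat K$ and the dyadic bound from Section B.1, we get
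$$\mathbb E\int_0^{\lambda_0}\lambda k_\lambda\,d\lambda\le Cr^{1/3}+C\sum_{j\ge0}2^{-j}\,\mathbb E\big[W_j^21(\hat K\ge2^j)\big]. \tag{B.2}$$

By (B.1) and (A.12), $\hat K^{3/5}/2\le V(\hat K)+\delta\hat K+C\Xi$. So $\hat K\ge2^j$ implies at least one of the following:

- $W_i\ge2^{3i/5}/6$ for some $i\ge j$;
- $K\delta^2\ge2^{j/5}/36$;
- $C\Xi\ge2^{3j/5}/6$.

Markov's inequality now gives $\mathbb P(\hat K\ge2^j)\le\kappa2^{-j/5}$, where $\kappa=C(r+\Delta)\ge2$.

The terms of (B.2) with $2^j\le\kappa^{10}$ sum to at most $C\log\kappa\le C(r^{1/3}+\Delta)$. For the other terms, $\mathbb P(\hat K\ge2^j)\le2^{-j/10}$. By (A.6) with $b=2^{j/80}$, their sum is at most
$$C\sum_{j\ge0}\big\{2^{-j/40}+\mathbb E\eta_1^21(|\eta_1|>2^{j/80})\big\}\le C+C\,\mathbb E\eta_1^2\log(2+|\eta_1|)<\infty .$$
The theorem follows from (A.4). ∎

### B.4 Proof of Corollary 1

By (A.1), $\mathsf L(\gamma^*)-\min\mathsf L\le2\int_0^1\Gamma_s\,ds$, where
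$$\Gamma_s=\max_{k\in\mathcal M}\{\ell_s(k^*(s))-\ell_s(k)-D_s(k)\}.$$
For $t_0<s<1-t_0$, (A.8) and (A.10) give $\mathbb E\Gamma_s\le C\{\sqrt{\omega(s)}+1/h\}$. Take $h=b^{2/3}r^{-1/3}/4$ on both families of intervals in (A.11), with $b\ge t_0$. These levels then contribute at most $Cr^{1/3}$.

For the remaining levels, use $D_s\ge g_s-r$ and Lemma 1:
$$\mathbb E\Gamma_s\le r+t\,\mathbb E\max_k\{|V(k)|-k\}+\mathbb E\max_k\{|B(k)|-sS(k)\}\le Cr+C(s^{-1}\wedge\|u\|).$$
Consequently,
$$\mathbb E\{\mathsf L(\gamma^*)-\min\mathsf L\}\le C\{r^{1/3}+\log(2+\|f\|/\sigma)\}=o(r).$$
Theorem 1 then shows that the nonnegative variable $\mathsf L(\hat\gamma)-\min\mathsf L$ also has mean $o(r)$.

Finally, (A.3) gives $\|\ell_s(k^*(s))\|_2\le C(r/s)^{1/2}$, so $\operatorname{Var}\mathsf L(\gamma^*)\le Cr$. Hence $\mathsf L(\gamma^*)/r\to1$ in probability, and the corollary follows. ∎

### B.5 Proof of Proposition 2

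Here all $n$ coordinates are kept. Let $a=\#\{l:\gamma_l^*\ge1/2\}\le p$. The formula for $\mathsf R$ gives $a+\sum_{l>a}u_l^2\le4r\le n/2$. Hence $a\le m$ and $\sum_{l>m}u_l^2\le4r$. Now
$$(n-m)(\rho-1)=\sum_{l>m}u_l^2+2\sum_{l>m}u_lz_l+\sum_{l>m}(z_l^2-1)$$
has second moment at most $C(r^2+n)$. Since $K\le n\le2(n-m)$, the result follows. ∎

## C Proof of Theorem 4

We use an Assouad-type argument. Split $\{1,\dots,q^3\}$ into $q$ consecutive blocks of size $b=q^2$. Let $\beta_1,\dots,\beta_q$ be independent and uniform on $\{0,1\}$, and put
$$v_i=2+\frac{2(q-i)+\beta_i}{2q}\in[2,3].$$
The $v_i$ are decreasing in $i$. Given $\beta$, draw independent $u_l\sim N(0,v_i-1)$ in block $i$, and set $u_l=0$ for $l>q^3$. Every resulting $f$ has $r\le q^3$.

Let $\gamma_l^\beta=1-1/v_i$ in block $i$, and $\gamma^\beta_l=0$ for $l>q^3$. Then $\mathbb E(u_l\mid x,\beta)=\gamma_l^\beta x_l$. Changing $\gamma_1^\beta$ to $1$ produces feasible cumulative weights and increases $\mathsf R$ by at most $1$. So every estimator $\hat u$ satisfies
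$$\mathbb E\|\hat u-u\|^2=\mathbb E\mathsf R(\gamma^\beta)+\mathbb E\sum_l(\hat u_l-\gamma_l^\beta x_l)^2\ge\mathbb Er-1+\sum_{i=1}^q\mathbb E\big[\|x^{(i)}\|^2\operatorname{Var}(v_i^{-1}\mid x)\big],$$
where $x^{(i)}$ is the $i$-th block of $x$.

Fix $i$, and let $\pi_0,\pi_1$ be the two possible $N(0,v_iI_b)$ densities of $x^{(i)}$. The two values of $v_i^{-1}$ differ by some $d\ge1/(18q)$. The blocks are independent, so the $i$-th summand equals
$$\frac{d^2}2\int\|x\|^2\frac{\pi_0\pi_1}{\pi_0+\pi_1}\ge\frac{d^2}4\int\|x\|^2(\pi_0\wedge\pi_1).$$

The ratio of the two variances is at most $1+1/(4q)$. The Kullback–Leibler divergence of $\pi_1$ from $\pi_0$ is therefore at most $b/(64q^2)=1/64$, and Pinsker's inequality gives $\int\pi_0\wedge\pi_1\ge0.9$. By Chebyshev's inequality, $\pi_0$ assigns mass at most $32/(9b)<0.4$ to $\{\|x\|^2<b/2\}$. Hence the last integral is at least $b/4$.

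Each summand is thus at least $d^2b/16\ge1/5184$. Bounding the average over the prior by the supremum proves the theorem. ∎

## D Discussion of other related work

**Monotone shrinkage.** Minimizing an unbiased risk estimate over monotone weights was studied by Beran and Dümbgen (1998) and by Ma, Foster and Stine (2014), with excess risk bounds of order $\sqrt p$ in our units. Blockwise Stein rules also mimic the monotone oracle for Gaussian errors with known variance (Cavalier and Tsybakov, 2001; Peng, 2023), but their weights may leave the simplex. Ghosh et al. (2025) obtain fast rates for unbiased risk minimization over other function classes by localization.

**Isotonic regression.** The link between nested averaging and isotonic regression is known. See Chen, Klusowski and Tan (2023) for the estimator, and Cui and Yang (2026) for the oracle. Our path representation is a form of the switch relation of Groeneboom (1985). A cube-root term together with a logarithmic term also appears in the isotonic risk bounds of Zhang (2002). Soloff, Guntuboyina and Pitman (2019) use random walk identities to compute isotonic risks under pure noise. The expansion (4.1) differs from these results in that it concerns the risk of the averaged estimator, is two-sided for every signal, and is scaled by the oracle risk $r$.

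**Screening.** Choosing the candidates by a preliminary selection step is an idea of PLY. Enlarging a penalty just beyond the noise fluctuations is in the spirit of Cavalier and Tsybakov (2001) and Cavalier and Golubev (2006).
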